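\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\bb}{\mf{b}}
\newcommand{\h}{\mf{h}}
\newcommand{\tor}{\mf{t}}
\newcommand{\s}{\mf{s}}
\newcommand{\m}{\mf{m}}
\newcommand{\rr}{\mf{r}}
\newcommand{\kk}{\mf{k}}
\newcommand{\fa}{\mf{a}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\fsl}{\mf{sl}}
\newcommand{\so}{\mf{so}}
\newcommand{\fsp}{\mf{sp}}
\newcommand{\osp}{\mf{osp}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\dd}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
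\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title[Spherical irreducible representations]{Spherical Irreducible Representations of Quasireductive Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
We classify the spherical irreducible representations of all complex quasireductive Lie superalgebras, obtaining the super analogue of Kac's list of multiplicity-free spaces. The answer was known for $\gl(m|n)$, $\osp(m|2n)$, $\mf p(n)$, $\mf q(n)$ and the exceptional simple superalgebras. The new examples include tensor products, Takiff and Heisenberg superalgebras, and Sergeev's central extension of $\mf{spe}(4)$. We also show that the same problem for indecomposable representations is wild.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex quasireductive Lie superalgebra. A finite-dimensional $\g$-module $V$ is \emph{spherical} if $(\bb+\C\,\mathrm{id})v=V$ for some Borel subalgebra $\bb$ and some even vector $v$. We determine all such pairs $(\g,V)$ with $V$ irreducible, making no further assumption on $\g$.

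For reductive Lie algebras this is a theorem of Kac \cite{Kac80}. It was extended to reducible modules by Benson and Ratcliff \cite{BR} and by Leahy \cite{Le}.

The super problem was posed by Sherman \cite{Sh1}. He classified the spherical indecomposable modules when $\g$ is one of $\gl(m|n)$, $\osp(m|2n)$, $\mf p(n)$, $\mf q(n)$, or an exceptional simple superalgebra. A few examples for other algebras were known. The modules that Sahi, Salmasian and Serganova \cite{SSS} attach to Jordan superalgebras include ones for $\gl(m|n)\times\gl(m|n)$ and $\mf q(n)\times\mf q(n)$. The Howe dualities of \cite{CW} decompose the symmetric algebras of the tensor products for $\gl(m|n)\times\gl(p|q)$ and $\mf q(m)\times\mf q(n)$. Pecher \cite{Pe} classified multiplicity-free actions of ordinary groups on supersymmetric algebras, which is a different condition from sphericity.

A reductive Lie algebra is a product of simple algebras and a center. Nothing of this kind holds for quasireductive superalgebras, so the general classification is not only a matter of testing tensor products of the modules in \cite{Sh1}. We start from Serganova's description of minimal ideals \cite{Se}. The division of irreducible linear superalgebras into tensor products, current algebras and Heisenberg algebras goes back to Shchepochkina \cite{Shch}. We prove a sharper form of it for spherical modules. The classification of \cite{Sh1} is used as an input, for algebras other than $\mf q(n)$.

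\subsection{Structure of Paper}
The results are stated below. Section \ref{s:back} fixes conventions and lists the facts we quote, and Section \ref{s:tools} contains the basic tools. Section \ref{s:red} reduces the problem to two cases. Section \ref{s:gl} treats tensor products with $GL_{p|q}$, which occur in both cases, and Sections \ref{s:nf} and \ref{s:M} settle the two cases. Section \ref{s:unsat} deals with the center of $\g_\ev$, and Section \ref{s:wild} with reducible modules.

\subsection{Statement of Main Results}
As in \cite{Sh1}, we replace $\g$ by its image plus the scalars. Thus a \emph{representation} is a pair $(\g,V)$ with $\C\subseteq\g\subseteq\gl(V)$, and two representations are \emph{equivalent} if they are conjugate by an even isomorphism. A tensor product of representations carries the sum of the two algebras, and $\Pi$ denotes the parity shift.

We write $GL_{m|n}$, $OSP_{m|2n}$, $P_{n|n}$, $GL_p=GL_{p|0}$ and $Sp_4$ for the standard representations. For $t\ne0,1$, let $K_t$ be the $(2|2)$-dimensional Kac module of $\gl(1|2)$ of highest weight $t\epsilon_1$. Let $J_{6|4}$ be the irreducible $\osp(2|4)$-module of dimension $(6|4)$ from \cite{Sh1}. Put
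\[
\Lambda=\C[\theta]=\C^{1|1},\qquad \dd=\dd/\dd\theta,\qquad N_\Lambda=\langle\theta,\dd\rangle .
\]
The algebras $\langle1,\theta+\dd\rangle$ and $\langle 1,\theta,\dd\rangle$ acting on $\Lambda$ give representations $Q_{1|1}$ and $SL_{1|1}$. We need five more constructions.

\begin{itemize}
\item $AS_{4|4}$ is Sergeev's algebra $\C\oplus\C^6\oplus\bigwedge^2\C^6\oplus\bigwedge^3_+\C^6\subset\Cl(\C^6)$ acting on spinors; see \cite{Shch}. The parity is chosen so that $\bigwedge^3_+\C^6$ kills the odd part.
\item For $\rr\subseteq\so_4$ reductive, $H(\rr)$ is $\C\oplus\rr\oplus\C^4\subset\Cl(\C^4)$ acting on the spinor module $\C^{2|2}$.
\item Let $W$ be a faithful irreducible module of a semisimple Lie algebra $\s$, and let $\kk\ne0$ be an ideal of $\s$. Let $\fa\subseteq\gl(\Lambda)$ be a subalgebra with $1\in\fa$ and $\fa_\od\not\subseteq\C\theta$. Then $T(W,\kk,\fa)$ is $\s+\kk\theta+\fa$ acting on $W\otimes\Lambda$. We put $\kk^+=\kk$ if $\fa_\od=\C\dd$, and $\kk^+=\kk+\C$ otherwise. We abbreviate $T(\C^n,\fsl_n,\fa)$ to $T_n(\fa)$.
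\item For $n\ge2$ and a subspace $U\subseteq N_\Lambda$, $Q_n(U)$ is $\gl_n+\fsl_n(\theta+\dd)+U$ acting on $\C^n\otimes\Lambda$. The choice $U=\C(\theta+\dd)$ gives $\mf q(n)$.
\item For $m,n\geq 2$, $Q_{m,n}(U)$ is $\gl_m+\gl_n+\fsl_m(\theta+\dd)+\fsl_n(\theta-\dd)+U$ acting on $\C^m\otimes\C^n\otimes\Lambda$.
\end{itemize}

Call $(\g,V)$ \emph{saturated} if $\g$ contains every even semisimple operator that normalizes $\g$ and commutes with a Cartan subalgebra of $\g$. Every irreducible representation has a \emph{saturation}, obtained by enlarging the center of $\g_\ev$ (Lemma \ref{l:sat}). For example, $\gl(n|n)$ is the saturation of $\fsl(n|n)$ for $n\ge2$.

\begin{thm}\label{t:main}
A saturated irreducible representation with $V_\od\neq0$ is spherical if and only if it is equivalent to an entry of the two tables below. In the tables $m,n\ge1$, and $U$ and $\fa$ are arbitrary unless restricted.
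\end{thm}

\renewcommand{\arraystretch}{1.35}
\begin{center}\small
\begin{tabular}{|c|p{6.6cm}|p{6.8cm}|}
\hline
 & $V$ & Conditions\\ \hline
1 & $GL_{m|n}$, $S^2GL_{m|n}$, $\Pi S^2GL_{n|n}$, $\Pi S^2GL_{n|n+1}$, $OSP_{m|2n}$, $\Pi OSP_{m|2n}$, $\Pi P_{n|n}$, $K_t$, $\Pi K_t$, $J_{6|4}$ & $m\ge2$ for $OSP_{m|2n}$; $n\ge3$ for $\Pi P_{n|n}$\\ \hline
2 & $AS_{4|4}$ & \\ \hline
3 & $Q_{1|1}$, $SL_{1|1}$, $H(\rr)$ & $\rr$ has rank $2$\\ \hline
4 & $T(W,\kk,\fa)$ with $\theta\dd\notin\fa$ & $\kk=\s$, and a Borel subalgebra of $\kk^+$ has an open orbit on $W$\\ \hline
5 & $T(W,\kk,\fa)$ with $\theta\dd\in\fa$ & $(\s,W)$ is in Kac's list, and $\kk^+$ has an open orbit on $W$\\ \hline
6 & $Q_n(U)$ & $n\ge2$\\ \hline
7 & $Q_{m,n}(U)$ & $m,n\geq2$; $m\ne n$ or $U\not\subseteq\C\dd$\\ \hline
\end{tabular}

\bigskip

\begin{tabular}{|c|p{6.6cm}|p{6.8cm}|}
\hline
 & $V$ & Conditions\\ \hline
8 & $GL_{m|n}\otimes GL_{p|q}$ & $0\le p\le m$, $0\le q\le n$, $p+q\geq 2$\\ \hline
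9 & $GL_{m|n}\otimes Sp_4$ & $m\ge4$\\ \hline
10 & $\Pi OSP_{m|2n}\otimes GL_p$ & $p\in\{2,3\}$, $n\ge p$\\ \hline
11 & $GL_{m|n}\otimes Q_{1|1}$, $GL_{m|n}\otimes SL_{1|1}$ & \\ \hline
12 & $E\otimes SL_{1|1}$ & $E$ is $OSP_{m|2n}$ ($m\ge2$ or $n=1$), $\Pi P_{n|n}$ ($n\ge3$), $AS_{4|4}$, $K_t$, or $T_2(\fa)$ ($\theta\dd\in\fa$)\\ \hline
13 & $GL_{1|1}\otimes Q_n(U)$ & $n\ge3$, or $n=2$ and $U\not\subseteq\C(\theta-\dd)$\\ \hline
14 & $GL_{1|1}\otimes T_2(\fa)$ & $\theta\dd\notin\fa$\\ \hline
15 & $GL_{2|1}\otimes Q_n(U)$ & $n\ge4$ and $U\not\subseteq\C(\theta+\dd)$, or $n=3$ and $U=N_\Lambda$\\ \hline
16 & $GL_{m|n}\otimes M$, where $M$ is $Q_2(N_\Lambda)$, $T_2(\fsl(1|1))$ or $T_2(\gl(1|1))$ & $(m,n)=(2,1)$, or $m,n\ge2$\\ \hline
17 & $GL_{n|1}\otimes T_n(\gl(1|1))$ & $n\ge3$\\ \hline
\end{tabular}
\end{center}
\renewcommand{\arraystretch}{1}

\medskip

The tables contain some repetitions in low dimension. The next theorem removes the saturation hypothesis, leaving only a condition on $V_\ev$ that is decided by \cite{BR,Le}.

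\begin{thm}\label{t:unsat}
Let $(\g,V)$ be irreducible and not saturated, with $V_\od\ne0$. It is spherical if and only if its saturation is in the tables, $V_\ev$ is a spherical $\g_\ev$-module, and neither of the following holds.
\begin{enumerate}
\item The saturation is $\Pi S^2GL_{n|n}$ or $GL_{n|n}\otimes GL_n$ with $n\geq 2$, or it is $GL_{4|4}\otimes Sp_4$.
\item The saturation is $GL_{1|1}\otimes GL_{1|1}$ or $GL_{2|2}\otimes T_2(\gl(1|1))$, and $\g$ contains $\rho d_1+d_2$ for some $\rho\le0$. Here $d_i$ is the projection of the $i$-th factor onto its odd part.
\end{enumerate}
\end{thm}

We do not extend the reducible part of \cite{Sh1} to all $\g$. The following result shows that no comparable list exists.

\begin{prop}\label{p:wild}
The classification of spherical indecomposable representations of quasireductive Lie superalgebras contains the wild problem of classifying five subspaces of a vector space. There are families of inequivalent spherical representations with arbitrarily many parameters already among the indecomposable modules of the algebras $\gl(1|1)^r$, and also among completely reducible representations.
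\end{prop}

\begin{remark} We note some features of the classification.
\begin{itemize}
\item The irreducible modules found in \cite{Sh1} are those of row 1, together with $Q_{1|1}$ and special cases of rows 4--6.
\item By row 5 with $\kk=\s$, every module in Kac's list gives an example. So $G_2$ and $E_6$ occur inside $\g_\ev$.
\item Sphericity need not pass to a larger algebra, because $\fsl(1|1)$ is its own Borel subalgebra. For instance, $OSP_{3|2}\otimes SL_{1|1}$ is spherical and $OSP_{3|2}\otimes GL_{1|1}$ is not.
\item We use the Borel subalgebras of \cite{Sh1}. The later paper \cite{Sh2} uses hyperborel subalgebras, which differ from these for some $\g$. We make no claim about that variant.
\end{itemize}
\end{remark}

\section{Conventions and Quoted Results}\label{s:back}

\subsection{Borel Subalgebras}
Quasireductive means that $\g_\ev$ is reductive and that its adjoint action on $\g$ integrates to a reductive algebraic group. Then $\g_\ev$ acts semisimply on each irreducible module. Let $\tor$ be a Cartan subalgebra of $\g_\ev$. Its centralizer $\h$ is a Cartan subalgebra of $\g$. An element $h\in\tor$ on which all roots are real and nonzero defines a \emph{Borel subalgebra} $\bb$, the sum of the nonnegative eigenspaces of $\operatorname{ad}h$. We call $\g$ \emph{Cartan-even} if $\h=\tor$. In that case $\bb$ preserves a complete homogeneous flag in $V$.

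Surjectivity is an open condition. Hence $V$ is spherical for $\bb$ if and only if
\begin{equation}\label{e:crit}
V_\ev\text{ is a spherical $\g_\ev$-module and }\bb_\od v=V_\od\text{ for generic }v\in V_\ev .
\end{equation}
We write $\dim$ for total dimension, and $\bb(\s)$ for a Borel subalgebra of a Lie algebra $\s$. A subalgebra ``has an open orbit'' on $V$ if it maps some even vector onto $V$.

\subsection{The Classical Lists}
We use these consequences of \cite{Kac80,BR,Le}.
\begin{enumerate}
\item[(K1)] At most two simple ideals act nontrivially on an irreducible spherical module of a reductive Lie algebra. The modules with two are exactly the tensor products of standard modules for $\fsl_m\times\fsl_n$, for $\fsp_{2n}\times\fsl_p$ with $p\le3$, and for $\fsp_4\times\fsl_m$.
\item[(K2)] If one simple ideal acts, the highest weight is a multiple of a fundamental weight. For $\fsl_n$ it is $\omega_1$, $2\omega_1$ or $\omega_2$, up to duality.
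\item[(K3)] For $p,q\geq1$, the module $\C^n\otimes(\C^p\oplus\C^q)$ is spherical for $\fsl_n\times\gl_p\times\gl_q$ if and only if $n\le2$ or $\min(p,q)=1$. The module $\C^n\oplus(\C^n)^*$ is spherical for $\gl_n+\C$, and also for $\fsl_n+\C$ if $n\ge3$. For $m,n\geq 2$, the algebra $\bb(\fsl_m\times\fsl_n)$ has an open orbit on $\C^m\otimes\C^n$ if and only if $m\neq n$.
\end{enumerate}

\subsection{Minimal Ideals}
The following facts are in \cite{Kac77}, \cite[\S6]{Se}, \cite{IK} and \cite{Shch}.
\begin{enumerate}
\item[(S1)] A nonabelian minimal ideal of a quasireductive Lie superalgebra is simple, or is a Takiff superalgebra $\s\otimes\C[\theta]$ with $\s$ a simple Lie algebra. The simple ones with nonzero odd part are $\fsl(m|n)$ ($m\ne n$), $\mf{psl}(n|n)$ ($n\ge2$), $\osp(m|2n)$, the exceptional ones, $\mf{spe}(n)$ and $\mf{psq}(n)$ ($n\ge3$). We say that all of these except $\mf{psq}(n)$ have \emph{type M}.
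\item[(S2)] Algebras of type M are Cartan-even, and their odd derivations are inner. Only $\mf{psl}(n|n)$ and $\mf{spe}(n)$ have outer derivations. These are spanned by a grading operator, except that for $\mf{psl}(2|2)$ they form a copy of $\fsl_2$.
\item[(S3)] The nonsplit extensions of the simple algebras by an even one-dimensional center are $\fsl(n|n)$, $\mf{sq}(n)$, Sergeev's extension of $\mf{spe}(4)$, and a family for $\mf{psl}(2|2)$. The odd part of $\mf{psl}(2|2)$ is $\C^4\otimes\C^2$, and the family is indexed by the nonzero symmetric forms $c$ on $\C^2$. A nondegenerate $c$ gives $\fsl(2|2)$.
\end{enumerate}

\subsection{Sherman's Classification}
\begin{thm}[\cite{Sh1}]\label{t:sh}
Row 1 lists, up to equivalence, the spherical irreducible modules with nonzero odd part of $\gl(m|n)$, $\osp(m|2n)$, the exceptional simple superalgebras, and $\mf p(n)$ with $n\ge3$. The module $S^2GL_{m|n}$ is spherical exactly for the Borel subalgebras whose $\epsilon\delta$-sequence has an even number of $\delta$'s after each $\epsilon$. The module $\Pi S^2GL_{n|n}$ is spherical only for $\epsilon\delta\epsilon\delta\cdots\epsilon\delta$.
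\end{thm}

\section{Quotients, Saturation, and Words}\label{s:tools}

\begin{lemma}\label{l:basic}
Let $(\g,V)$ be irreducible and spherical for $\bb$.
\begin{enumerate}
\item The algebra $\bb$ has an open orbit on each $\bb$-quotient of $V$. The lowest weight space of $V$ has dimension $(1|0)$ or $(1|1)$.
\item Suppose $V=E\otimes M$ and $\g\subseteq\gl(E)+\gl(M)$. Let $\g^E$ and $\g^M$ be the projections of $\g$, with the scalars included. They are quasireductive, and $\bb$ lies in a Borel subalgebra $\bb^E+\bb^M$ of $\g^E+\g^M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is clear. The lowest weight space is a $\bb$-quotient on which $\bb_\ev$ acts by scalars, so its even part is a line. It is a simple $\h$-module, hence one-dimensional or of dimension $(j|j)$. For (2), note that $\g^E/\C$ and $\g^M/\C$ are quotients of $\g$. So the two components of $h$ define Borel subalgebras.
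\end{proof}

\begin{lemma}\label{l:sat}
Let $(\g,V)$ be irreducible. Let $\tilde\tor$ be a maximal toral subalgebra of the algebra of even operators that normalize $\g$ and commute with $\h$. Then $\tilde\g=\g+\tilde\tor$ is quasireductive and saturated. If $h$ defines the Borel subalgebra $\bb$ of $\g$, it defines the Borel subalgebra $\bb+\tilde\tor$ of $\tilde\g$.
\end{lemma}
\begin{proof}
The algebra in question is algebraic and has $\tor$ in its center, so $\tor\subseteq\tilde\tor$. The derivations of $[\g_\ev,\g_\ev]$ are inner, so $\tilde\g_\ev$ is reductive with Cartan subalgebra $\tilde\tor$. As $\tilde\tor$ commutes with $\h$, each root of $\tilde\g$ restricts to a root of $\g$. This gives the last claim. A semisimple operator that normalizes $\tilde\g$ and commutes with $\tilde\tor+\h$ normalizes $\g=\tor+[\g_\ev,\g_\ev]+\g_\od$. By maximality it lies in $\tilde\tor$.
\end{proof}

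We call $\tilde\g$ the saturation of $\g$. It is unique up to conjugacy, and it is spherical if $\g$ is.

Now let $M$ be any representation. The representation $GL_{p|q}\otimes M$ is equivalent to $\Hom(\C^{p|q},M)$. A Borel subalgebra of $\gl(p|q)$ stabilizes the flag of an ordered homogeneous basis. We record the parities of this basis as a \emph{word} $\sigma$ in the letters $0$ and $1$. An even vector of $\Hom(\C^{p|q},M)$ is then a tuple of vectors $v_j\in M_{\sigma_j}$.

\begin{definition}
A word $\sigma$ is \emph{admissible} for $M$ if, for some Borel subalgebra $\bb^M$ and generic $v_j\in M_{\sigma_j}$, the following map is surjective:
\begin{equation}\label{e:F}
\bb^M_\od\longrightarrow\bigoplus_j M_{\sigma_j+1}\big/\langle v_i: i<j,\ \sigma_i\ne\sigma_j\rangle,\qquad x\mapsto(xv_j)_j .
\end{equation}
\end{definition}

The subspaces factored out in \eqref{e:F} are the contribution of the Borel subalgebra of $\gl(p|q)$. By \eqref{e:crit}, $GL_{p|q}\otimes M$ is therefore spherical if and only if its even part is spherical and some word with $p$ zeros and $q$ ones is admissible.

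\begin{lemma}\label{l:words}
\begin{enumerate}
\item A prefix of an admissible word is admissible.
\item An admissible word with $p$ zeros and $q$ ones satisfies
\[
(p-\dim M_\ev)(q-\dim M_\od)\ge0 .
\]
An admissible word of length $\dim M$ can be continued arbitrarily.
\item For $M=GL_{m|n}$ and any $\bb^M$, the parities of the weights of $M$, taken in increasing order, form an admissible word.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is clear. If $p>\dim M_\ev$, the even $v_j$ satisfy a linear relation, and the vectors $xv_j$ satisfy the same relation. If also $q<\dim M_\od$, this relation is nontrivial modulo the odd $v_i$, so \eqref{e:F} is not surjective. The opposite case is symmetric. For an admissible word of length $\dim M$ it follows that the $v_j$ span $M$, so later summands of \eqref{e:F} vanish. For (3), take the $v_j$ to be the weight vectors in increasing order.
\end{proof}

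\section{Reduction to Two Cases}\label{s:red}

In this section $(\g,V)$ is irreducible and spherical. We show that an ideal of type M splits off a tensor factor, and that without such ideals $V$ is built from a spinor module. By a minimal ideal we mean the preimage $\m\subseteq\g$ of a minimal ideal of $\g/\C$.

If $\m/\C$ is abelian, then it is odd. Indeed, its even part is central in $\g_\ev/\C$, so it acts on $\g/\C$ both semisimply and nilpotently. Thus $\m_\ev$ is central in $\g$, and it consists of scalars by Schur's lemma.

\begin{lemma}\label{l:split}
If $\m/\C$ has type M, then $V=E\otimes M$, where $\m$ acts irreducibly on $E$ and $\g\subseteq\gl(E)+\gl(M)$. The quotient $\g^E/\m$ embeds in the outer derivations of $\m/\C$. Either $M$ or $\Pi M$ is spherical for $\g^M$.
\end{lemma}
\begin{proof}
We have $\m=[\m,\m]+\C$, so (S2) shows that $\g_\od$ is spanned by $\m_\od$ and elements centralizing $\m$. Let $E$ be a simple $\m$-submodule of $V$. Its highest weight space is a line, so $\m$ generates $\End(E)$.

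The sum of all submodules isomorphic to $E$ or $\Pi E$ is stable under $\g_\od$. It is also stable under the connected group generated by $\exp\g_\ev$, since this group permutes the finitely many isotypic components of the socle. So the sum is $V$, and $V=E\otimes M$. As $\g$ normalizes $\End(E)$, it lies in $\gl(E)+\gl(M)$. The claim on $\g^E/\m$ is Schur's lemma. For the last claim, apply Lemma \ref{l:basic} to the quotient of $E$ onto its lowest weight line.
\end{proof}

\begin{definition}
A representation is in \emph{normal form} if $V=W\otimes S$ and the following hold.
\begin{enumerate}
\item $W$ is purely even, and $S$ is a simple supermodule over the Clifford algebra of a nondegenerate quadratic space $N$.
\item $\g_\ev\subseteq\gl(W)\oplus\so(N)$, and $\g_\ev$ acts irreducibly on $W$.
\item $\g_\od=U\oplus\bigoplus_i\s_i\otimes\xi_i$ with $U\subseteq N$. The $\s_i$ are distinct simple ideals of $\g_\ev$ acting trivially on $N$. The $\xi_i\in N$ are pairwise orthogonal and span $\g_\ev$-stable lines, and $N=U+\sum\C\xi_i$.
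\item If $\xi_i^2\neq0$, then $\s_i\cong\fsl_n$ acts on $W$ by copies of $\C^n$.
\end{enumerate}
\end{definition}

\begin{prop}\label{p:nf}
If $\g$ has no minimal ideal of type M, then $(\g,V)$ is in normal form.
\end{prop}
\begin{proof}
Let $\m$ be a minimal ideal with $\m/\C$ nonabelian. By (S1), $\m_\ev=\s\oplus\C$ with $\s$ simple, and $\m_\od$ is zero or the adjoint module.

\emph{Step 1: $V$ is $\s$-isotypic.} Since $\m$ is an ideal, all $\m$-composition factors of $V$ are isomorphic up to parity. It suffices to show that one of them, $L$, is $\s$-isotypic. If $[\m_\od,\m_\od]=0$, then $\m_\od$ kills $L$ and we are done.

Otherwise the centralizer $\tor'$ of $\s$ in $\tor$ acts trivially on $\m_\od$. So each $\tor'$-weight space of $V$ is an $\m$-module. The even part of a lowest one is a $\bb_\ev$-quotient of $V_\ev$, on which $\bb_\ev$ acts through $\bb(\s)+\C$. Taking $L$ in this weight space, we may assume that $\bb(\s)+\C$ has an open orbit on $L_\ev$.

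Suppose $\m/\C$ is a Takiff superalgebra. Then the bracket on $\m_\od$ is a nondegenerate scalar form. So $L$ is the tensor product of a simple $\s$-module $W'$ and the spinor module of $\m_\od$. Each parity component of that spinor module is a nonzero sum of copies of the $\s$-module whose highest weight is the half-sum of the positive roots \cite{Ko}. Thus $L_\ev$ has a regular highest weight, and $\s=\fsl_2$ by (K2). Now $2\dim W'\le\dim L_\ev\le3$, so $W'$ is trivial and $L$ is isotypic.

Suppose $\m/\C=\mf{psq}(n)$. Then $L$ is a nontrivial simple $\mf{sq}(n)$-module, say of highest weight $\lambda\ne0$. The subalgebra $\mf{sq}(2)$ of the $i$-th simple root is a central extension of the Takiff superalgebra of $\fsl_2$. Its center acts on the highest weight space by $\lambda_i+\lambda_{i+1}$. If this number is nonzero, the description by spinors above shows that $\lambda_i\neq\lambda_{i+1}$ and that the highest weight space has both parities. It is nonzero for some $i$, since $n\ge3$ and $\lambda$ is dominant.

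So $\lambda$ occurs in $L_\ev$, and $\lambda_i=\lambda_{i+1}$ implies $\lambda_i=0$. By (K2), $\lambda$ is $\epsilon_1$ or $2\epsilon_1$ up to duality. If $\lambda=2\epsilon_1$, the first $\mf{sq}(2)$ shows that $\epsilon_1+\epsilon_2$ has multiplicity at least two in $L_\ev$. Then $L_\ev\supseteq S^2\C^n\oplus\bigwedge^2\C^n$, whose dimension $n^2$ exceeds $\dim\bb(\gl_n)$. Hence $L=\C^{n|n}$ up to duality, and this module is isotypic.

\emph{Step 2: the vectors $\xi_i$.} Let $\m_1,\dots,\m_l$ be all the ideals considered in Step 1, with simple algebras $\s_i$. Then $V=W_1\otimes\dots\otimes W_l\otimes M'$, where $W_i$ is a simple $\s_i$-module. Each $W_i$ is spherical because $V_\ev$ is. The multiplicity of the adjoint module in $\End(W_i)$ is the number of nonzero coordinates of the highest weight, which is one by (K2). Therefore $(\m_i)_\od=\s_i\otimes\xi_i$ for an odd operator $\xi_i$ on $M'$, possibly zero.

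From $[\m_i,\m_j]\subseteq\C$ we get $[\xi_i,\xi_j]=0$ for $i\neq j$. The identity $[x\xi_i,y\xi_i]=(xy+yx)\xi_i^2$ shows that $\xi_i^2$ is a scalar. If it is nonzero, then $\s_i+\C$ is an associative algebra, so $\s_i=\fsl(W_i)$.

\emph{Step 3: the remaining odd elements.} Write $\rr\oplus U\subseteq\gl(M')$ for the even and odd parts of the centralizer of $\bigoplus\s_i$ in $\g$. Then $\g=\sum\m_i+\rr+U$, and $[U,\xi_i]\subseteq\C$. We claim that $I=[U,U]+\C$ equals $\C$.

Let $U'=\{u\in U:[u,U]\subseteq\C\}$, and let $U''$ be an $\rr$-stable complement to $U'$ in $U$. By the Jacobi identity, $I$ commutes with $U'$ and with the $\xi_i$. So $[I,U]\subseteq U''$, and $I+[I,U]$ is an ideal of $\g$ commuting with every $\m_i$. If $I\ne\C$, this ideal contains a minimal ideal, which must be abelian modulo $\C$. The odd part of that minimal ideal is nonzero and lies in $U'\cap U''=0$, a contradiction.

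\emph{Step 4: the spinor module.} Now $N=U+\sum\C\xi_i$ is an $\rr$-stable quadratic space. If $R$ is its radical, then $RV$ is a submodule, and it is proper because $R$ generates a nilpotent algebra. So $R=0$, and $M'=S\otimes M''$. Each element of $\rr$ is the sum of an element of $\so(N)\subset\Cl(N)$ and an even operator on $M''$. These even operators act irreducibly on $M''$. Hence we may take $M''$ purely even, and we put $W=W_1\otimes\dots\otimes W_l\otimes M''$.
\end{proof}

\section{Tensor Products with $GL_{p|q}$}\label{s:gl}

\begin{prop}\label{p:gl}
Let $p,q\ge1$ and $\dim M>1$. Suppose $M$ is $GL_{m|n}$, a purely even irreducible representation, $Q_{1|1}$, $SL_{1|1}$, $Q_n(U)$, or $T(\C^n,\s,\fa)$ with $\s=\fsl_n$ or $\fsp_n$. Then $GL_{p|q}\otimes M$ is spherical exactly in the cases given by rows 8, 9, 11 and 13--17.
\end{prop}
\begin{proof}
For $M=GL_{m|n}$, Lemma \ref{l:words} gives row 8. If $M$ is purely even, the lemma gives the condition $p\ge\dim M$, and (K1) gives rows 8 and 9. For $Q_{1|1}$ and $SL_{1|1}$ the word $01$ is admissible, which gives row 11.

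In the remaining cases identify $M_\ev$ and $M_\od$ with $\C^n$. Write an odd element of $\bb^M$ as a pair $(A,A')$, where $A\colon M_\ev\to M_\od$ and $A'\colon M_\od\to M_\ev$. Once $\s=\fsl_n$ is known, sphericity of the even part is decided by (K3).

\emph{The case $T$ with $\theta\dd\in\fa$.} Here $A'$ is a scalar, so no admissible word starts with $1$. If $\theta$ has negative weight, then $A$ lies in the nilradical of $\bb(\s)$, and the word $0$ is not admissible. So $\theta$ has positive weight and $A'=0$. Each letter $1$ must then be preceded by at least $n$ zeros. By Lemma \ref{l:words}(2), the word begins with $0^n1$.

The word $0^n$ requires $A$ to range over $\gl_n$. This forces $\s=\fsl_n$ and $\fa=\gl(1|1)$, and it holds when the coefficient of $\theta\dd$ in $h$ is large. The word $0^n1^n$ is then admissible. By (K3) we obtain row 17 and the last entry of row 16.

In the two cases that follow, $A$ and $A'$ lie in a fixed $\bb(\gl_n)$. This algebra acts by a character on the lowest coordinate, so $00$ and $11$ are not admissible.

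\emph{The case $T$ with $\theta\dd\notin\fa$.} Since $A'$ is a scalar, the summands of \eqref{e:F} belonging to letters $1$ have total dimension at most one. So the word starts with $01$ and $n=2$. By the same bound and Lemma \ref{l:words}(2), it agrees with $0101$ in its first four places. The word $01$ is admissible because $\fa_\od\not\subseteq\C\theta$. This gives row 14. For $010$ the target of \eqref{e:F} has dimension $4$, while $\dim\bb^M_\od=2+\dim\fa_\od$. This forces $\fa=\fsl(1|1)$.

Conversely, let $M$ be $T_2(\fsl(1|1))$ or $Q_2(N_\Lambda)$, and let $\sigma=0101$. Both sides of \eqref{e:F} have dimension $4$. An element of the kernel has $Av_1=0$ and $\operatorname{im}A\subseteq\C v_2$. As $A$ preserves a third line, $A=0$. Then $A'$ is a scalar with $A'v_2\in\C v_1$, so $A'=0$. Hence $0101$ is admissible, and we obtain the other entries of row 16.

\emph{The case $Q_n(U)$.} Here $(A,A')=(y+\alpha,y+\beta)$, with $y\in\bb(\fsl_n)$ and $\alpha\theta+\beta\dd\in U$. Shifting the parity of both factors exchanges $\theta$ with $\dd$ and $p$ with $q$. It preserves the conditions on $U$ in the table, so we may assume $p\ge q$.

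Consider a prefix of length $r\le n+1$ with $p'$ zeros and $q'$ ones. The target of \eqref{e:F} has dimension at least $rn-p'q'$. The algebra $\bb(\gl_n)$ moves $r$ vectors in at most $rn-\binom r2$ directions. The space $U$ adds at most one more, and none if $U\subseteq\C(\theta+\dd)$. So $r=4$ is impossible for $n\ge3$, and $r=3$ requires $U\not\subseteq\C(\theta+\dd)$. For $r=3$ and $n\le3$, the inequality $\dim\bb^M_\od\ge3n-2$ forces $U=N_\Lambda$.

It remains to test $01$ for $n\geq2$ and $010$ for $n\ge3$. (The word $10$ is symmetric to $01$.) Use a basis of $\C^n$ that starts with the $v_j$. By genericity, taking the lower triangular part, including the diagonal, is a bijection from $\bb(\fsl_n)$ onto the traceless lower triangular matrices.

For $01$ we must prescribe the first two columns of this part, after adding $\alpha$ and $\beta$ to the diagonal entries. This is always possible for $n\ge3$. For $n=2$ it is possible exactly when $\alpha+\beta$ can be nonzero. This gives row 13.

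For $010$ we must prescribe the first three columns, after adding $\alpha,\beta,\alpha$ to the diagonal entries, and also the entry $y_{13}$. Under the conditions of row 15 the columns can be prescribed. Moreover they can be made zero with $\alpha\ne\beta$. For such an element, $y$ preserves $\langle v_1,v_2,v_3\rangle$, is upper triangular there, and preserves a generic flag there. So it restricts to $u\operatorname{diag}(-\alpha,-\beta,-\alpha)u^{-1}$ with $u$ generic unitriangular. Thus $y_{13}=(\alpha-\beta)u_{12}(u^{-1})_{23}\ne0$, and $010$ is admissible.
\end{proof}

\section{The Case of Normal Forms}\label{s:nf}

For a representation in normal form put $k=\lceil\dim N/2\rceil$. If $k\ge1$, then $S$ has dimension $(2^{k-1}|2^{k-1})$. Define the \emph{length} $\ell(V)$ to be $k$ plus the number of simple ideals of $\g_\ev$ acting nontrivially on $W$.

\begin{prop}\label{p:cl}
Let $(\g,V)$ be spherical and in normal form. Then $\ell(V)\le3$, and $\ell(V)=3$ only if some $\xi_i$ is present. If $(\g,V)$ is saturated and $V_\od\ne0$, it is in the tables. The entries of rows 3--7 are spherical.
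\end{prop}
\begin{proof}
The case $k=0$ is (K1). Let $v\in V_\ev$ be generic.

\emph{The case $k=1$.} Take $S=\Lambda$ and $N\subseteq N_\Lambda$. Then $\g_\ev$ is the sum of $\s=[\g_\ev,\g_\ev]$, the scalars, and possibly $\C\theta\dd$. The module $V_\ev=W$ is in Kac's list, so $\ell\le3$. If there is no $\xi_i$, then $\bb_\od v$ is a line and $W=\C$. This gives $Q_{1|1}$, $SL_{1|1}$ and $GL_{1|1}$.

Otherwise put $\kk=\bigoplus\s_i$. If $\theta\dd\notin\g$, then $\bb_\od v\subseteq(\bb(\kk)+\C)v$. This forces $\kk=\s$, as we see by passing to the quotient of $W$ onto its lowest $\kk$-weight space.

Suppose some $\xi_i$ is not isotropic. Then $\theta\dd\notin\g$, there are at most two $\xi_i$, and none of them is isotropic. So $V$ is $Q_n(U)$ or $Q_{m,n}(U)$. The space $\bb_\od v$ equals $\bb(\s)v$ if $U\subseteq\C\dd$, and $(\bb(\s)+\C)v$ otherwise. With (K3) this gives rows 6 and 7.

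Suppose the $\xi_i$ are isotropic. They are then proportional, and they are not multiples of $\dd$ because $\dim\bb_\od v>1$. So $V=T(W,\kk,\fa)$. If $\theta\dd\notin\fa$, then $\bb_\od v=\bb(\kk^+)v$, which gives row 4. If $\theta\dd\in\fa$, then $\bb_\od v\subseteq\kk^+v$, with equality when the coefficient of $\theta\dd$ in $h$ is large. This gives row 5.

From now on $k\ge2$. The module $V_\ev=W\otimes S_\ev$ remains spherical if we add $\gl(S_\ev)$ to the algebra. By (K1), either $W=\C$, or $W=\C^n$ is the standard module of $\s=\fsl_n$ or $\fsp_n$. In particular there is at most one $\xi_i$. The image $\rr$ of $\g_\ev$ in $\so(N)$ is nonzero, since $V_\ev$ cannot contain two copies of $W$. So the sum $N^+$ of the nonnegative $h$-eigenspaces in $N$ has dimension at most $2k-1$.

\emph{No $\xi_i$.} Then $2^{k-1}\dim W\le2k-1$, so $W=\C$ and $k\le3$. A half-spinor of $\so_6$ is killed by a three-dimensional subspace of $\C^6$. So $k=3$ would give $\dim Nv\le3<4$. Hence $k=2$.

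If $N$ has a zero weight, then $\rr$ is a standard $\so_2$ or $\so_3$. This gives $GL_{1|1}\otimes Q_{1|1}$, $GL_{1|1}\otimes SL_{1|1}$, or $Q_2(U)$ with $U\subseteq\C(\theta-\dd)$. If $N$ has no zero weight, then $V=H(\rr)$, and a maximal toral subalgebra of $\so_4$ normalizes $\rr$. So $\rr$ has rank $2$ in the saturated case. Such an $H(\rr)$ is spherical, because it contains $GL_{1|1}\otimes GL_{1|1}$ with the same Cartan subalgebra.

\emph{One $\xi$, not isotropic.} Pass to the two-dimensional $\bb(\s)$-quotient of $W$. The odd part of the resulting quotient of $V$ has dimension $2^k$. On it, $\bb_\od$ acts through $\bb(\gl_2)\xi+(N^+\cap\xi^\perp)$, which has dimension at most $3+(2k-2)$. So $k=2$, and $\rr$ is $\so_2$ or $\so_3$ inside $\so(\xi^\perp)$. The nontrivial $\rr$-summand of $N$ lies in $U$. Accordingly $V$ has the form $GL_{1|1}\otimes Q_n(U')$ or $Q_{n,2}(U')$. These were settled in Proposition \ref{p:gl} and in the case $k=1$.

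\emph{One $\xi$, isotropic.} The quotient $V_\od/(W\otimes\xi S_\ev)$ has dimension $2^{k-2}n$, and it must be spanned by $N^+v$. So $k\le3$. Suppose $k=3$. Then $n=2$ and $\dim V_\ev=8$, so $\dim\bb(\rr)\ge5$. As $\rr$ preserves $\C\xi$, this forces $\rr=\so_2\oplus\so_4$. But then $\dim N^+=3<4$. So $k=2$.

Now $v\in W'\otimes S_\ev$ with $\dim W'\le2$, and $N^+v\subseteq W'\otimes S_\od$. Hence $n=2$. The algebra $\rr$ is toral, and $N=\langle\xi,\eta\rangle\oplus N'$. Let $\pm\chi$ be the weights of the hyperbolic pair $\xi,\eta$.

If $\chi=0$, then $V=GL_{1|1}\otimes T_2(\fa)$ with $\theta\dd\notin\fa$. Suppose $\chi\neq0$ and $\dim N^+=2$. Since $\xi v$ vanishes in the quotient above, $\xi\notin N^+$. Then $\chi(h)<0$, so $\dim(\bb\cap\s\xi)\le1$ and $\dim\bb_\od\le3<4$. The only remaining possibility is that $\chi\ne0$ and $N'$ is two-dimensional of weight zero. Then $V=T_2(\fa)\otimes SL_{1|1}$ with $\theta\dd\in\fa$, which is in row 12.
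\end{proof}

\section{The Case of Type M Ideals}\label{s:M}

\subsection{The Factor $E$}
Let $E$ be a representation with Borel subalgebra $\bb$. We will use the following condition.
\begin{equation}\tag{$*$}
\text{The map }\ \bb_\od\to E_\od/\C e_1\oplus E_\ev/\C e_0,\quad x\mapsto(xe_0,xe_1),\ \text{ is surjective}
\end{equation}
for generic $e_0\in E_\ev$ and $e_1\in E_\od$. It implies $\dim E\le\dim\bb_\od+2$. By \eqref{e:crit}, $E\otimes SL_{1|1}$ is spherical if and only if $(*)$ holds for some $\bb$ and $E_\ev\oplus E_\od$ is spherical as an ordinary module of the even subalgebra. If $\bb+\gl(1|1)$ has an open orbit on $E\otimes\Lambda$, then $(*)$ holds and each of $E_\ev$, $E_\od$ is spherical.

\begin{lemma}\label{l:star}
Let $E$ be a simple module, with $\dim E>1$, of one of the algebras in Theorem \ref{t:sh}. If $E_\ev$ and $E_\od$ are spherical and $(*)$ holds, then $E$ or $\Pi E$ is spherical.
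\end{lemma}
\begin{proof}
We may assume that the lowest weight vector $u$, of weight $\lambda$, is even. Let $f$ be its coordinate function, so that $f(\bb_\od E)=0$. Take the simple roots determined by $h$. For $\mf p(n)$ we take them in the root system of type $C_n$ formed by the roots and their negatives. In all cases they are linearly independent. The elements $[x_\alpha,x_{-\alpha}]$, for $\alpha$ simple with both $\pm\alpha$ roots, span the Cartan subalgebra of the derived algebra. So for one such $\alpha$ we have $x_{-\alpha}x_\alpha u\neq0$.

Let $\mf u$ be the sum of the positive root spaces not proportional to $\alpha$. The span $\bar E$ of the vectors $x_\alpha^ju$ is naturally a $\bb$-quotient of $E$, and $\mf u$ acts on it by zero. If $\alpha$ were even, $\bar E$ would be purely even of dimension at least two, contradicting $(*)$. So $\alpha$ is odd. Let $f'$ be the coordinate function of $x_\alpha u$.

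If $x\in\bb_\od$ and $xe_1\in\C e_0$, then applying $f$ gives $xe_1=0$. Put $\mf z=\{x\in\bb_\od:xe_1=0\}$. By $(*)$, the space $\mf ze_0$ has codimension at most one in $E_\od$, and $\bb_\od e_1=E_\ev\cap\ker f$.

If $\mf z\subseteq\mf u$, then $\mf ze_0=E_\od\cap\ker f'$. Since $f'(x_\alpha e_0)\ne0$, we get $\bb_\od e_0=E_\od$, and $E$ is spherical.

Otherwise $x_\alpha e_1\in\mf u_\od e_1$. Reading this in $\bar E$ gives $x_\alpha^2u=0$. This cannot happen if $x_{\pm\alpha}$ generate $\osp(1|2)$, so $\alpha$ is isotropic. Then $\bb'=\tor+\mf u+\C x_{-\alpha}$ is a Borel subalgebra. We have $\mf u_\od e_1=E_\ev\cap\ker f$ and $f(x_{-\alpha}e_1)\ne0$. So $\bb'_\od e_1=E_\ev$, and $\Pi E$ is spherical.
\end{proof}

We need matrices for $\Pi P_{n|n}$ and $AS_{4|4}$. In both cases $E_\ev=X^*$ and $E_\od=X$, with $X=\C^n$ or $\C^4$. An odd element is a pair $(B,C)$, where $B\in S^2X$ and $C\in\bigwedge^2X^*$. It acts on $E_\od$ by $C$. It acts on $E_\ev$ by $B$ in the first case, and by $B+{*C}$ in the second, where $*\colon\bigwedge^2X^*\cong\bigwedge^2X$. Let $h_1>\dots>h_n$ be the eigenvalues of $h$ on $X$. They sum to zero for $AS_{4|4}$.

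If $h_1+h_n>0$, then $\bb$ contains all the entries $B_{1j}$, and these map a generic $e_0$ onto $X$. So $AS_{4|4}$ is spherical. Its parity shift is not, since $Ce_1\perp e_1$.

\begin{lemma}\label{l:E}
In Lemma \ref{l:split}, after adding a grading operator to $\g^E$ if necessary, $E$ or $\Pi E$ is in row 1 or row 2. If $\g$ is saturated, it contains this enlarged $\g^E$.
\end{lemma}
\begin{proof}
Pass to the lowest weight space of $M$, which by Lemma \ref{l:basic} is a line or $\Lambda$. We find that $E$ or $\Pi E$ is spherical, or that $\bb^E+\gl(1|1)$ has an open orbit on $E\otimes\Lambda$. In either case one of $E_\ev$, $E_\od$ has dimension at most $\max(2,\dim\bb^E_\od)$. We go through the possibilities in (S3).

\emph{$\m/\C=\mf{psl}(2|2)$, with $c$ degenerate or zero.} Here $\dim\bb^E_\od=4$. We exclude this case by showing that $E_\ev$ and $E_\od$ both have dimension at least $6$. Write $\m_\od=\m_+\oplus\m_-$, where $\m_\pm\cong\C^4$ and $\m_+$ comes from a vector in the radical of $c$. Filter $E$ by taking $F_0$ to be the $\m_+$-invariants and $F_i=F_{i-1}+\m_-F_{i-1}$. The associated graded space is a $\mf{psl}(2|2)$-module with the same even character. So it suffices to consider a nontrivial simple $\mf{psl}(2|2)$-module.

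Let $(a,b)$ be its highest weight for $\fsl_2\times\fsl_2$. If $a\ne b$, the module is typical and each part has dimension $8(a+1)(b+1)$. If $a=b=1$, it is the adjoint module, with parts of dimensions $6$ and $8$. If $a=b\ge2$, odd reflections show that the highest weights $(a,a)$ and $(a+1,a-1)$ occur in opposite parities. The bound holds in each case.

\emph{Sergeev's extension.} Here $\m_\od=\C^6\oplus S^2\C^4$, and $\g^E=\m$ because the grading operator rescales the center. The summand $\C^6$ generates a Clifford algebra. So $E=S\otimes Y$, with $S$ the spinor module and $Y$ an $\so_6$-module. From $4\dim Y\le\dim\bb^E_\od\le13$ we see that $Y$ is a trivial module. The module $S^2\C^4$ occurs once in $\End(S)$, so it acts as $\bigwedge^3_+\C^6\otimes\varphi$ for some $\varphi\in\End(Y)$. Bracketing with $\C^6$ shows that $\varphi$ is a scalar. Hence $Y$ is a line, and $E$ is $AS_{4|4}$ up to parity.

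\emph{All other cases.} Up to scalars, $\m$ is the image of the derived algebra of an algebra in Theorem \ref{t:sh}. Simple modules of $\fsl(n|n)$ and $\mf{spe}(n)$ are graded quotients of Kac modules, so they extend to $\gl(n|n)$ and $\mf p(n)$. By (S2), $\g^E$ lies in the image of this larger algebra plus scalars. (For $\fsl(2|2)$, an outer derivation that fixes the center preserves $c$, so it is a multiple of the grading operator.) Now apply Lemma \ref{l:star} and Theorem \ref{t:sh}.

Finally, the grading operator normalizes $\g$ and commutes with $\h$. So it lies in $\g$ if $\g$ is saturated.
\end{proof}

\subsection{The Second Factor}
In the next two lemmas, $E$ is an entry of row 1 or row 2 up to parity, and is not equivalent to any $GL_{m|n}$. We write $\bb$ for its Borel subalgebra and $f$ for its lowest weight coordinate.

\begin{lemma}\label{l:even}
Let $M$ be irreducible with $\dim M>1$ and $\g^M$ Cartan-even. Then $E\otimes M$ is spherical exactly in the cases of row 10.
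\end{lemma}
\begin{proof}
Suppose $E\otimes M$ is spherical. As $\bb^M$ lies in a Borel subalgebra of $\gl(M)$, there is an admissible word $\sigma$ for $E$ whose letters are the parities of a basis of $M$. Shifting parities, assume $\sigma_1=0$. Then $E$ is spherical and $f$ is a function on $E_\ev$.

If $E$ is a symmetric square, $K_t$, $\Pi K_t$ or $J_{6|4}$, then $\dim E_\od=\dim\bb_\od$ and $\dim E_\ev\ge2$. So neither $00$ nor $01$ is admissible.

For $\Pi P_{n|n}$ and $AS_{4|4}$, the word $01$ fails because $Cv_2$ lies in $v_2^\perp\cap\ker f$, which has codimension two. For $\Pi P_{n|n}$, the word $00$ fails because $\langle Bv_1,v_2\rangle=\langle Bv_2,v_1\rangle$. For $AS_{4|4}$ we have $h_2+h_4<0$. So the last coordinate of $xv_j$ involves only one matrix entry of $x$, and $00$ fails again.

There remains the orthosymplectic case, where $\dim\bb_\od=\frac12\dim E_\ev\dim E_\od$. If $0^j$ is admissible, then $2j\le\dim E_\ev$. If $xv_1=\dots=xv_j=0$ and $v_{j+1}$ is odd, then $xv_{j+1}$ lies in $\langle v_1,\dots,v_j\rangle^\perp\cap\ker f$. This space has codimension $j+1$ in $E_\ev$, so $0^j1$ is not admissible.

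Thus $M$ is purely even, of dimension $p\le\frac12\dim E_\ev$. Applying (K1) to $E_\ev\otimes M$ leaves row 10. Conversely, choose $\bb_\od=\C^m\otimes L$ with $L\subset\C^{2n}$ Lagrangian. For $p\leq n$, pairing with generic $v_1,\dots,v_p$ maps $L$ onto $\C^p$. So $0^p$ is admissible.
\end{proof}

\begin{lemma}\label{l:odd}
Let $M$ be $Q_{1|1}$, $SL_{1|1}$, $Q_n(U)$, or $T(\C^n,\s,\fa)$ with $\s=\fsl_n$ or $\fsp_n$ and $\theta\dd\notin\fa$. If $E\otimes M$ is spherical, it is in row 12. All entries of row 12 are spherical.
\end{lemma}
\begin{proof}
The lowest weight space of $M$ is $\Lambda$, so $(*)$ holds and $\dim E\le\dim\bb_\od+2$. This excludes $J_{6|4}$ and the symmetric squares, other than $S^2GL_{1|2}=K_2$. Up to parity we are left with $OSP_{m|2n}$, $\Pi P_{n|n}$, $AS_{4|4}$ and $K_t$.

Suppose $\dim M>2$. Pass to the quotient $\C^2\otimes\Lambda$ of $M$, on which $\bb^M_\od$ acts through a space of dimension at most $4$. Then $2\dim E\le\dim\bb_\od+4$, and $(E_\ev\oplus E_\od)\otimes\C^2$ is spherical for $\g^E_\ev\times\gl_2$. The inequality excludes $K_t$, and also $OSP_{m|2n}$ with $m\le2$. For $m\geq3$ we contradict (K1). For $\Pi P_{n|n}$ and $AS_{4|4}$, contracting $X^*$ with $X$ would give an open orbit of $\bb(\gl_2)$ on $\C^2\otimes\C^2$, which is impossible.

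Suppose $M=Q_{1|1}$. Then the map $x\mapsto(xe_0,xe_1)$ from $\bb_\od$ to $E$ has corank at most one. For $K_t$ this fails because $\dim\bb_\od=2$. In the other cases there are two independent relations. One comes from $f$. The other is $(xe_0,e_1)=\pm(e_0,xe_1)$ in the orthosymplectic case, and $\langle Ce_1,e_1\rangle=0$ otherwise.

So $M=SL_{1|1}$. For each remaining $E$, and for $T_2(\fa)$ with $\theta\dd\in\fa$, the ordinary module $E_\ev\oplus E_\od$ is spherical. This follows from (K3), or by inspection for $OSP_{m|2n}$ and $K_t$. It remains to test $(*)$.

\emph{$OSP_{1|2n}$.} Condition $(*)$ asks that a Lagrangian subspace map onto $\C^{2n}/\C e_1$. This holds only for $n=1$.

\emph{$OSP_{m|2n}$ with $m\ge2$.} Let $a\in\C^m$ and $w\in\C^{2n}$ be highest weight vectors. Choose $\bb_\od$ to contain $\C^m\otimes w$ and $a\otimes w^\perp$. The element $e_0\otimes w$ maps to a nonzero multiple of $(w,0)$. Together with it, $\C^m\otimes w$ yields $0\oplus E_\ev/\C e_0$. Then $a\otimes w^\perp$ yields the rest, since $w^\perp+\C e_1=\C^{2n}$.

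\emph{$\Pi P_{n|n}$ with $n\ge2$, and $AS_{4|4}$.} Choose $h_1+h_n<0<h_1+h_{n-1}$. The entries $B_{1j}$ with $j<n$ yield $E_\od/\C e_1\oplus0$. The entries $C_{jn}$ with $j<n$ map $e_1$ onto $e_1^\perp$, which is a complement to $\C e_0$. For $n=2$ this also settles $T_2(\fa)$, which contains $\Pi P_{2|2}=T_2(\langle1,\dd,\theta\dd\rangle)$ with the same Cartan subalgebra.

\emph{$K_t$.} Take the Borel subalgebra $\delta\epsilon\delta$, with odd simple root vectors $x_1,x_2$ and lowest weight vector $u$. The two parity components have bases $\{u,[x_1,x_2]u\}$ and $\{x_1u,x_2u\}$. Test $(*)$ on the pair $u$, $u'=x_1u+x_2u$. The element $x_1+x_2$ sends $u$ to $u'$ and $u'$ to $[x_1,x_2]u$, while $x_1u\notin\C u'$. So the map is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
We have shown that all entries of the tables are spherical. Conversely, let $(\g,V)$ be saturated, irreducible and spherical. Applying Lemmas \ref{l:split} and \ref{l:E} repeatedly, and then Proposition \ref{p:nf}, we obtain
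\[
V=E_1\otimes\dots\otimes E_j\otimes M .
\]
Here $\g$ is the sum of the algebras of the factors, each $E_i$ is in row 1 or 2 up to parity, and $M$ is in normal form. If $j=0$, Proposition \ref{p:cl} applies.

Let $j\ge1$. Each $E_i$ has a two-dimensional quotient $X_i$ on which its Borel subalgebra acts through a Borel subalgebra of $\gl(X_i)$. Then $X_1\otimes\dots\otimes X_j\otimes M$ is spherical for $\bigoplus\gl(X_i)+\g^M$. It is in normal form, of length $j+\ell(M)$. Its vectors $\xi_i$ all come from $M$, and $\ell(M)\ge2$ if there are any. Proposition \ref{p:cl} leaves the following possibilities.
\begin{itemize}
\item $\dim M=1$ and $j\le2$.
\item $j=1$ and $\ell(M)=1$. Up to parity, $M$ is purely even or is one of $Q_{1|1}$, $SL_{1|1}$, $GL_{1|1}$.
\item $j=1$, $\ell(M)=2$, and $M$ has a vector $\xi$. Then $M=W\otimes\Lambda$, and $V_\ev$ is the sum of $W\otimes(E_1)_\ev$ and $W\otimes(E_1)_\od$. As $\dim E_1\geq3$, (K1) shows that $W$ is the standard module of $\s=\fsl_n$ or $\fsp_n$. Up to parity, $M$ is $Q_n(U)$ or $T(\C^n,\s,\fa)$.
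\end{itemize}
If there is a single factor of dimension greater than one, $V$ is in row 1 or 2. Otherwise there are two. If some $E_i$ is not a $GL_{m|n}$, apply Lemma \ref{l:even} or Lemma \ref{l:odd}, according to whether the algebra of the other factor is Cartan-even. If every $E_i$ is a $GL_{m|n}$, apply Proposition \ref{p:gl}. \qed

\section{Unsaturated Representations}\label{s:unsat}

\begin{proof}[Proof of Theorem \ref{t:unsat}]
By Lemma \ref{l:sat} and Theorem \ref{t:main}, we may assume that the saturation $\tilde\g$ is in the tables. By \eqref{e:crit}, we may assume that $V_\ev$ is spherical for $\g_\ev$. We must decide whether some $h\in\tor$ defines a Borel subalgebra of $\tilde\g$ for which $V$ is spherical.

The algebra $\g$ contains $\g'=\C+[\tilde\g,\tilde\g]+\tilde\g_\od$, and no root of $\tilde\g$ vanishes on $\tor$. The quotient $\tilde\g/\g'$ has one dimension for each factor acted on by $\gl(n|n)$ or $\mf p(n)$, and one for each factor $T$ with $\theta\dd\in\fa$. For $H(\rr)$ it is the center of $\rr$. If it is spanned by a single operator $\theta\dd$, then the root of $\dd$ vanishes on $\tor\cap\g'$, which forces $\g=\tilde\g$. So only the following cases remain.

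\emph{Entries involving $\mf p(n)$, $n\ge3$.} The conditions $h_1+h_n>0$ and $h_1+h_n<0<h_1+h_{n-1}$ used in Section \ref{s:M} both have traceless solutions. So $V$ is spherical.

\emph{$H(\rr)$.} Write $\so_4=\fsl(S_\ev)\oplus\fsl(S_\od)$, so that $\C^4=\Hom(S_\ev,S_\od)$. If $\g$ is $H(\fsl(S_\ev))$, then $\bb_\od v=S_\od$. If it is $H(\fsl(S_\od))$, then $V_\ev$ is not spherical. Otherwise the saturation is $GL_{1|1}\otimes GL_{1|1}$, and $\tor=\langle1,\rho d_1+d_2\rangle$ with $\rho\neq0$ rational. Here $\bb_\od v=V_\od$ holds exactly when the operators $\theta$ of the two factors have weights of the same sign. This means $\rho>0$.

\emph{Entries involving $\gl(n|n)$, $n\ge2$.} A word with equal first and last letters can be realized by an $h$ with any prescribed real supertrace: move the largest or the smallest eigenvalue outwards. The words $0^n1^n$ and $(01)^n$ force a nonzero supertrace of a fixed sign.

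By Theorem \ref{t:sh}, $\Pi S^2GL_{n|n}$ is therefore not spherical for $\fsl(n|n)$. The module $S^2GL_{n|n}$ is spherical, as we may use $\epsilon\delta^n\epsilon^{n-1}$ for even $n$ and $\delta\epsilon^n\delta^{n-1}$ for odd $n$.

Now let $V=GL_{n|n}\otimes M$, allowing $M=GL_1$. If $M=GL_{p|q}$ with $p\ne q$ and $p,q\ge n$, every word is admissible by Lemma \ref{l:words}(3). If $M=GL_{p|p}$ with $p>n$, exchange the two factors. So we may assume $\dim M\le2n$.

Suppose $\dim M<2n$. We can choose $h\in\tor$ whose component in $\g^M$ has an admissible word $\tau$ of length $\dim M$. For $M=GL_{p|p}$ with $p\geq2$, any Borel subalgebra of $\fsl(p|p)$ will do. In the other cases $\tor$ projects onto the Cartan subalgebra of $\g^M_\ev$.

The word $\tau$ can be continued arbitrarily. We can end it with the letter $\tau_1$, unless $M$ is purely even or purely odd of dimension $n$. We then realize this word by changing $h$ inside $\fsl(n|n)$. The exceptions are $GL_n$ up to parity, and $Sp_4$ with $n=4$. For them the only admissible word is $0^n1^n$, so $V$ is not spherical.

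Suppose $\dim M=2n$. If $M=GL_{n|n}$, use a word with equal first and last letters in both factors. If $M$ is $Q_2(N_\Lambda)$ or $T_2(\fsl(1|1))$, then $\dim V_\ev=8>7=\dim\bb_\ev$, contrary to our assumption.

Finally let $M=T_2(\gl(1|1))$. Then $\g=\g'+\C(\rho d_1+d_2)$ with $\rho$ rational. By the proof of Proposition \ref{p:gl}, the word must be $0011$ and $\theta$ must have positive weight. So the coefficients of $d_1$ and $d_2$ in $h$ are both positive, which forces $\rho>0$. Conversely, if $\rho>0$, we take $h$ with a large component along $\rho d_1+d_2$.
\end{proof}

\section{Reducible Representations}\label{s:wild}

\begin{proof}[Proof of Proposition \ref{p:wild}]
Let $Y_1,\dots,Y_r$ be nonzero subspaces spanning a vector space $Y$. Put $V_\ev=\bigoplus_{i=1}^r\C e_i$ and $V_\od=Y$. Let $\g_\ev$ consist of the diagonal operators on $V_\ev$ and the scalars on $Y$, and let $\g_\od=\bigoplus_i\Hom(\C e_i,Y_i)$. This algebra is quasireductive and is one of its own Borel subalgebras. Since $\g\cdot\sum e_i=V$, the representation is spherical.

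An equivalence permutes the lines $\C e_i$. So two such representations are equivalent exactly when the systems of subspaces are isomorphic up to reordering. If $Y_1=Y$, then $V$ is indecomposable. Taking $r=6$ gives the five subspace problem.

If the $Y_i$ are lines, then $\g$ is the image of $\gl(1|1)^r$ plus scalars. For $r>\dim Y$ lines in general position, $V$ is indecomposable. We obtain families with $(\dim Y-1)(r-\dim Y-1)$ parameters.

Finally let $V=\Lambda^{\oplus r}$. Let $D\subseteq\bigoplus\C\dd_i$ be a $d$-dimensional subspace contained in no coordinate hyperplane. Let $\g$ be spanned by the identity operators of the summands, the operator $\sum\theta_i\dd_i$, the $\theta_i$, and $D$. Every summand is simple. A Borel subalgebra containing the $\theta_i$ has an open orbit. The equivalence classes are the orbits of the monomial matrices on such subspaces $D$, and they depend on $d(r-d)-(r-1)$ parameters.
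\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} C. Benson and G. Ratcliff, \emph{A classification of multiplicity free actions}, J. Algebra 181 (1996), 152--186.

\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics 144, Amer. Math. Soc., 2012.

\bibitem{IK} K. Iohara and Y. Koga, \emph{Central extensions of Lie superalgebras}, Comment. Math. Helv. 76 (2001), 110--154.

\bibitem{Kac77} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem{Kac80} V. G. Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra 64 (1980), 190--213.

\bibitem{Ko} B. Kostant, \emph{Clifford algebra analogue of the Hopf--Koszul--Samelson theorem, the $\rho$-decomposition $C(\g)=\End V_\rho\otimes C(P)$, and the $\g$-module structure of $\bigwedge\g$}, Adv. Math. 125 (1997), 275--350.

\bibitem{Le} A. S. Leahy, \emph{A classification of multiplicity free representations}, J. Lie Theory 8 (1998), 367--391.

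\bibitem{Pe} T. Pecher, \emph{Multiplicity-free super vector spaces}, J. Lie Theory 23 (2013), 459--481.

\bibitem{SSS} S. Sahi, H. Salmasian and V. Serganova, \emph{The Capelli eigenvalue problem for Lie superalgebras}, Math. Z. 294 (2020); arXiv:1807.07340.

\bibitem{Se} V. Serganova, \emph{Quasireductive supergroups}, in: New developments in Lie theory and its applications, Contemp. Math. 544, Amer. Math. Soc., 2011, 141--159.

\bibitem{Shch} I. Shchepochkina, \emph{Maximal subalgebras of the classical linear Lie superalgebras}, arXiv:1311.4131.

\bibitem{Sh1} A. Sherman, \emph{Spherical indecomposable representations of Lie superalgebras}, J. Algebra 547 (2020); arXiv:1901.05395.

\bibitem{Sh2} A. Sherman, \emph{Spherical supervarieties}, Ann. Inst. Fourier 71 (2021); arXiv:1910.09610.

\end{thebibliography}

\end{document}
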